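\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\LL}{\mathscr L}
\newcommand{\BB}{\mathscr B}
\newcommand{\TT}{\mathscr T}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Kolmogorov property for infinite Newtonian gases]{The Kolmogorov property for infinite Newtonian gases interacting outside two narrow cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamiltonian flow of infinitely many particles in $\R^d$, $d\ge2$, with a smooth radial pair potential of finite range. We prove that the flow has the Kolmogorov property in every pure phase with uniform local exponential moments, once the interaction is switched off in two opposite cones. The cones may be arbitrarily narrow and arbitrarily far from the origin. No noise is added, and there is no restriction on the activity or the temperature. Earlier results for such models required the interaction to be confined to a bounded region. We also prove that the gas with its full translation invariant interaction is mixing when it exchanges particles with a reservoir in a single, arbitrarily small, open set. Both proofs probe the gas with one additional particle of very high speed.
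\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An infinite gas in thermal equilibrium is a measure preserving dynamical system: Newton's equations can be solved for almost every configuration of a Gibbs state, and the resulting flow preserves the state \cite{La,MPP}. Mixing of this flow means that local disturbances die out. It is an old problem to establish this property, or the stronger Kolmogorov property, for particles that interact; see the survey \cite{DSS}.

The Kolmogorov property is known for the ideal gas \cite{VS}, for independent particles in suitable periodic fields \cite{GL}, for one-dimensional hard rods \cite{Si}, and for certain systems made of one particle and a one-dimensional ideal gas \cite{BPPSS,GLR}. Pair interactions were treated by Malyshev, Nickolaev and Terlecky \cite{MNT} and by Terletskii \cite{Te}. In their models particles interact only inside a bounded region, and the flow is compared with that of the ideal gas. Thus only finitely many particles feel a force at any given time.

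In this paper we let the particles interact in a region of infinite volume, which may be almost the whole space. Let $d\ge2$. A particle is a point $z=(x,v)\in\R^{2d}$, and $\Omega$ is the space of configurations $\omega=\sum_j\delta_{z_j}$ with finitely many positions in each bounded set. We write $\omega_S$ for the restriction of $\omega$ to $S\subset\R^{2d}$. For $\Lambda\subset\R^d$, we write $\omega_\Lambda$ for $\omega_{\Lambda\times\R^d}$ and $N_\Lambda$ for its number of particles. The equations of motion are
\begin{equation}\label{newton}
\dot x_j=v_j,\qquad \dot v_j=F_j:=-\sum_{k\ne j}\nabla_1\Phi(x_j,x_k),\qquad \Phi(x,y):=\chi(x)\chi(y)U(x-y).
\end{equation}
Here $U$ is the pair potential, and $\nabla_1,\nabla_2$ are the gradients in the first and second variable. The particles interact in the open set $D:=\{\chi>0\}$ and form an ideal gas outside it. The homogeneous gas corresponds to $\chi\equiv1$.

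\subsection{Main results}
Our standing assumption is as follows.
\begin{itemize}
\item[$({\bf H})$] {\it $U(x)=u(|x|)$ belongs to $C^2(\R^d)$, has compact support, and is not identically zero. It is stable, i.e., $\sum_{i<j\le n}U(x_i-x_j)\ge-cn$ for some constant $c$ and all $n$, $x_1,\dots,x_n$. The function $\chi:\R^d\to[0,1]$ is $C^2$ with bounded first and second derivatives.}
\end{itemize}
We call $R:=\sup\{r:u(r)\ne0\}$ the range of $U$. Averaging the stability bound over random subsets shows that $\Phi$ is stable too. Writing $x=(x^1,x^\perp)\in\R\times\R^{d-1}$, we impose in our first theorem a geometric condition.
\begin{itemize}
\item[$({\bf A})$] {\it $D$ is connected and its diameter, possibly infinite, exceeds $2R$. For some $\rho>0$ and $\kappa\ge1$, it is disjoint from}
$$\Gamma:=\{x\in\R^d:|x^1|\ge\rho+\kappa|x^\perp|\}.$$
\end{itemize}

Fix an inverse temperature $\beta>0$ and an activity $\zeta>0$, and let $\gamma(v)=(\beta/2\pi)^{d/2}\e^{-\beta|v|^2/2}$. A probability measure $\mu$ on $\Omega$ is a \emph{Gibbs state} if, for every bounded Borel set $\Lambda$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}$ has density proportional to $\e^{-\beta H_\Lambda}$ with respect to the Poisson law of intensity $\zeta\gamma(v)\,\dd z$ on $\Lambda\times\R^d$. Here $H_\Lambda$ is the sum of $\Phi$ over the pairs with at least one member in $\Lambda$. By \cite{NZ}, this is equivalent to
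\begin{equation}\label{gnz}
\int\sum_jG(z_j,\omega-\delta_{z_j})\,\mu(\dd\omega)=\zeta\iint G(z,\omega)\,\e^{-\beta E(x,\omega)}\gamma(v)\,\dd z\,\mu(\dd\omega)
\end{equation}
for all measurable $G\ge0$, where $E(x,\omega):=\sum_j\Phi(x,x_j)$. Given the positions, the velocities are independent with density $\gamma$. A \emph{pure phase} is an extremal Gibbs state, that is, one which is trivial on the tail $\sigma$-field $\bigcap_n\sigma(\omega_{B(0,n)^c})$. We need a moment condition.
\begin{itemize}
\item[$({\bf B})$] {\it For every $s>0$, $\sup_{x\in\R^d}\mu\big(\exp(sN_{B(x,1)})\big)<\infty$.}
\end{itemize}
Under $({\bf H})$ and $({\bf B})$, the equations \eqref{newton} define a $\mu$-preserving flow $(T_t)_{t\in\R}$; see Lemma \ref{flow}. Recall that an automorphism has the \emph{Kolmogorov property} if its Pinsker $\sigma$-field, the largest factor of zero entropy, is trivial. This implies mixing of all orders and countable Lebesgue spectrum \cite{Ro}.

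\begin{theorem}\label{main}
Assume $({\bf H})$ and $({\bf A})$, and let $\mu$ be a pure phase satisfying $({\bf B})$. Then $T_\tau$ has the Kolmogorov property on $(\Omega,\mu)$ for every $\tau\ne0$. In particular, for all $f,g\in L^2(\mu)$,
\begin{equation}\label{mix}
\lim_{|t|\to\infty}\mu\big((f\circ T_t)\,g\big)=\mu(f)\mu(g).
\end{equation}
\end{theorem}

The second theorem concerns the homogeneous gas. Fix a nonempty bounded open set $\Lambda$ and a rate $\sigma>0$. Consider the Markov process which follows the flow $T_t$, except that at the points of an independent Poisson process of rate $\sigma$ the configuration $\omega_\Lambda$ is redrawn from its conditional Gibbs law given $\omega_{\Lambda^c}$. Let $\nu P_t$ be its law at time $t$ when the initial law is $\nu$.

\begin{theorem}\label{main2}
Assume $({\bf H})$ with $\chi\equiv1$, and let $\mu$ be a pure phase satisfying $({\bf B})$. Then, for every $\Lambda$ and $\sigma$ as above, every probability measure $\nu\ll\mu$ and every measurable $A\subset\Omega$,
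$$\lim_{t\to\infty}\nu P_t(A)=\mu(A).$$
\end{theorem}

\begin{example}
Let $d=3$ and $U(x)=((1-|x|^2)^+)^3$. Take $\rho\ge2$ and a smooth $\chi$ as in $({\bf H})$ which vanishes exactly on $\Gamma$ and equals $1$ at distance at least $1$ from $\Gamma$. The interaction is then unchanged in the ball of radius $\rho-1$, and the set where it is changed has asymptotic density $O(\kappa^{-2})$. For all $\rho,\kappa,\beta,\zeta$, pure phases exist and Theorem \ref{main} applies to each of them. With $\chi\equiv1$, Theorem \ref{main2} applies to each pure phase. Proposition \ref{suff} also covers potentials with an attractive well.
\end{example}

\subsection{Comments}
We compare the two theorems with earlier work and state their limits.
\begin{itemize}
\item[(i)] The results closest to Theorem \ref{main} are \cite{MNT,Te}. In \cite{Te} the particles interact in finitely many bounded convex domains, and the flow is shown to be isomorphic to the ideal gas. That conclusion is stronger than ours, but it concerns a local perturbation of free motion. Assumption $({\bf A})$ admits infinite cylinders, slabs, and the whole complement of $\Gamma$. We know of no published proof of the Kolmogorov property, or of ergodicity, for \eqref{newton} in a Gibbs state when $d\ge2$ and $D$ has infinite volume.
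\item[(ii)] Reservoirs acting by random jumps go back to Bergmann and Lebowitz \cite{BL}. Convergence for finitely many interacting particles with stochastic walls was proved in \cite{GKI}. For infinite gases, stationary states were classified in \cite{OVY,LO} with conservative noise acting throughout space. In Theorem \ref{main2} the gas is infinite, whereas the noise has finite total rate and acts in a set that may be much smaller than the range of the interaction.
\item[(iii)] Neither theorem settles the ergodicity of the isolated homogeneous gas. We obtain no rate of convergence, and we do not treat singular potentials or hard cores.
\end{itemize}

Both proofs study the change $\Delta$ of an observable when one particle is inserted. For an observable in the Pinsker $\sigma$-field, $\Delta$ vanishes if the particle is arriving through one cone or leaving through the other. A very fast particle travels from one cone to the other along an almost straight line, and gives small kicks to the particles that it passes. We show that the observable is insensitive to these kicks, and then to all velocities in $D$. A particle in $D$ can therefore be replaced by a fast one, and removed.

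Several ingredients are borrowed. The filtration by incoming particles is the classical route to the Kolmogorov property \cite{VS,Si}. The identity which expresses insensitivity to kicks is an instance of the classical KMS condition \cite{AGGLM}. That fast classical particles measure line integrals of a force is the basis of \cite{No}. The spreading of a local bath through the interaction is familiar from oscillator chains \cite{EPR}, and the first step in the proof of Theorem \ref{main2} is the usual weak stability argument for contraction semigroups \cite{Be}.

\medskip

Section \ref{S2} constructs the flow and derives an equation for $\Delta$. The theorems are proved in Section \ref{S3}. Section \ref{S4} gives conditions on $U$ under which $({\bf B})$ holds at every activity and temperature.

\section{Equilibrium flow and insertion equation}\label{S2}

In this section and the next, $({\bf H})$ holds and $\mu$ is a Gibbs state satisfying $({\bf B})$.

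Put $\br x=1+|x|$ and $\alpha=1/(4d)$. A configuration is \emph{moderate} if
$$\sup_{x\in\R^d}\br x^{-1/2}N_{B(x,\br x^\alpha)}<\infty.$$
By $({\bf B})$ and the Borel--Cantelli lemma, $N_{B(x,1)}$ grows at most logarithmically, so almost every configuration is moderate. A family of trajectories on a compact time interval containing $0$ is \emph{$K$-regular} if $|x_j(t)-x_j(0)|\le K\br{x_j(0)}^\alpha$ for all $j$ and $t$. It is \emph{regular} if this holds for some $K$. In that case only finitely many particles visit a given bounded set.

The next lemma follows the method of \cite{La}. We give the proof because $\Phi$ is not translation invariant.

\begin{lemma}\label{flow}
From a moderate configuration, \eqref{newton} has at most one regular solution on a given interval. For $\mu$-almost every $\omega$, it has a solution $T_t\omega$ which is regular on every compact interval. The maps $T_t$ form a measurable flow which preserves $\mu$ and acts strongly continuously on $L^2(\mu)$.
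\end{lemma}

\begin{proof}
Let $x_j(\cdot)$ and $x_j'(\cdot)$ be two $K$-regular families with the same moderate initial configuration, whose positions we denote by $x_j$. In either family, particle $k$ can come within distance $R$ of particle $j$ only if $|x_k-x_j|\le C\br{x_j}^\alpha$, and there are at most $C'\br{x_j}^{1/2}$ such $k$. Given $r_0\ge1$, set
$$r_{l+1}=r_l+Cr_l^\alpha,\qquad d_l(t)=\max_{\br{x_j}\le r_l}|x_j(t)-x_j'(t)|.$$
Then $r_l^{1/2}\le r_0^{1/2}+Cl/2$. Suppose that both families satisfy \eqref{newton} for the particles with $\br{x_j}\le r_n$. Since $\nabla_1\Phi$ is Lipschitz,
$$d_l(t)\le C_1r_l^{1/2}\int_0^t(t-s)\,d_{l+1}(s)\,\dd s,\qquad l<n.$$
As $d_n\le2Kr_n^{1/2}$, iteration gives
\begin{equation}\label{compare}
d_0(t)\le(C_2n)^{n+1}\frac{t^{2n}}{(2n)!},
\end{equation}
where $C_2$ depends only on $K$, $r_0$ and the initial configuration. The right-hand side tends to $0$ as $n\to\infty$. This proves uniqueness.

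For existence, take $\theta\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball, put $\theta_n=\theta(\cdot/n)$, and let $T^n_t$ be the flow of
$$\dot x_j=\theta_n(x_j)v_j,\qquad\dot v_j=\theta_n(x_j)F_j+\beta^{-1}\nabla\theta_n(x_j).$$
Only finitely many particles move, and none enters or leaves a ball $\Lambda$ containing the support of $\theta_n$. This vector field, multiplied by $\e^{-\beta H_\Lambda}\prod_{x_j\in\Lambda}\gamma(v_j)$, is divergence free. Hence $T_t^n$ preserves $\mu$.

Let $Y=\sup_j|v_j|\br{x_j}^{-\alpha}$. Bounding $Y^p$ by the corresponding sum, with $p>d/\alpha$, shows that $\mu(Y)<\infty$. Therefore $K_n:=\int_{-\tau}^\tau Y\circ T^n_t\,\dd t$ has mean $2\tau\mu(Y)$ for all $n$. The inequality $|\dot x_j(t)|\le Y(T_t^n\omega)\br{x_j(t)}^\alpha$ shows that the trajectories of $T^n$ are $K_n(1+K_n)$-regular on $[-\tau,\tau]$. By Fatou's lemma, almost surely $K_n$ is bounded along a subsequence. By \eqref{compare} the positions converge along this subsequence, and then so do the velocities. The limit is a regular solution.

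Since the $K_n$ are tight, \eqref{compare} also shows that $T^n_t\omega\to T_t\omega$ in probability, for the vague topology. Thus $T_t$ is measurable and preserves $\mu$. A regular motion keeps a configuration moderate, and remains regular after a shift of time. The group property therefore follows from uniqueness. Strong continuity follows from the continuity of trajectories.
\end{proof}

By \eqref{gnz}, the map $(z,\omega)\mapsto\omega+\delta_z$ pulls back $\mu$-null sets to $\dd z\otimes\mu$-null sets. So $f(\omega+\delta_z)$ is well defined almost everywhere for $f\in L^\infty(\mu)$. All identities involving such expressions are meant almost everywhere.

\begin{lemma}\label{insert}
Let $f\in L^\infty(\mu)$. If $f$ is a function of $\omega_{S^c}$ for a Borel set $S\subset\R^{2d}$, then $f(\omega+\delta_z)=f(\omega)$ for $z\in S$. Conversely, if this identity holds for $z\in\Lambda\times\R^d$, where $\Lambda$ is a bounded Borel set, then $f(\omega)=f(\omega_{\Lambda^c})$ almost surely.
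\end{lemma}

\begin{proof}
The first assertion follows from the remark on null sets. For the second, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}=\eta$ is equivalent to the Poisson law. Hence, for almost every $\eta$, every $n\ge0$ and almost all $z_1,\dots,z_{n+1}\in\Lambda\times\R^d$,
$$f(\eta+\delta_{z_1}+\dots+\delta_{z_{n+1}})=f(\eta+\delta_{z_1}+\dots+\delta_{z_n}).$$
Induction on $n$ finishes the proof.
\end{proof}

Let $\TT$ be the algebra of functions $g:\Omega\to\R$ with the following properties. For each $n$, $g(\delta_{z_1}+\dots+\delta_{z_n})$ is $C^1$ in $(z_1,\dots,z_n)$. There are a compact set $\Lambda$ and a constant $c$ such that $g(\omega)=g(\omega_\Lambda)$, and $g$ and its first derivatives are bounded by $c\e^{cN_\Lambda}$. This algebra is dense in $L^1(\mu)$. For $g\in\TT$ and $x\in\R^d$, define
$$\LL g=\sum_j\big(v_j\cdot\nabla_{x_j}g+F_j\cdot\nabla_{v_j}g\big),\qquad
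\BB_xg=\sum_j\nabla_2\Phi(x,x_j)\cdot\big(\beta v_jg-\nabla_{v_j}g\big).$$
By $({\bf B})$, both functions lie in $L^2(\mu)$, and $x\mapsto\BB_xg$ is continuous in $L^2(\mu)$. Since $\chi\ge0$, both $\chi$ and $\nabla\chi$ vanish outside $D$. Consequently,
\begin{equation}\label{outside}
\nabla_xE(x,\omega)=0\quad\text{and}\quad\BB_x=0\qquad\text{for }x\notin D.
\end{equation}

A \emph{test function} is a function $G(t,z,\omega)$ which vanishes for $(t,z)$ outside a compact set and has the defining properties of $\TT$ uniformly in $(t,z)$, with $t$ and $z$ included among the variables of differentiation. For $f\in L^\infty(\mu)$, set
$$f_t=f\circ T_{-t},\qquad\Delta_t(z,\omega)=f_t(\omega+\delta_z)-f_t(\omega).$$

\begin{lemma}\label{equation}
For every $f\in L^\infty(\mu)$ and every test function $G$,
\begin{equation}\label{key}
\int\Delta_t\,\big(\partial_t+v\cdot\nabla_x-\nabla_xE\cdot\nabla_v+\LL+\BB_x\big)G\,\dd t\,\dd z\,\dd\mu=-\int f_t(\omega)\,\BB_xG\,\dd t\,\dd z\,\dd\mu .
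\end{equation}
\end{lemma}

\begin{proof}
Let $g(t,\omega)$ be a test function without the variable $z$. Then $t\mapsto g(t,T_t\omega)$ is $C^1$ with compact support. Integrate its derivative against $f(\omega)\,\dd t\,\mu(\dd\omega)$ and use the invariance of $\mu$ to get
\begin{equation}\label{liouville}
\int f_t\,(\partial_t+\LL)g\,\dd t\,\dd\mu=0.
\end{equation}
We apply this to $g(t,\omega)=\sum_j\widetilde G(t,z_j,\omega-\delta_{z_j})$, where $\widetilde G=G\,\e^{\beta E}/\gamma(v)$. On each summand $\LL$ acts as
$$\widehat\LL=v\cdot\nabla_x-\nabla_xE\cdot\nabla_v+\LL-\sum_j\nabla_2\Phi(x,x_j)\cdot\nabla_{v_j}.$$
Since $\widehat\LL(E+|v|^2/2)=\sum_jv_j\cdot\nabla_2\Phi(x,x_j)$, we have
$$(\partial_t+\widehat\LL)\widetilde G=\frac{\e^{\beta E}}{\gamma(v)}\big(\partial_t+v\cdot\nabla_x-\nabla_xE\cdot\nabla_v+\LL+\BB_x\big)G.$$
Now \eqref{gnz} turns \eqref{liouville} into
$$\int f_t(\omega+\delta_z)\big(\partial_t+v\cdot\nabla_x-\nabla_xE\cdot\nabla_v+\LL+\BB_x\big)G\,\dd t\,\dd z\,\dd\mu=0.$$
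Write $f_t(\omega+\delta_z)=\Delta_t+f_t(\omega)$. Against $f_t(\omega)$, the term $(\partial_t+\LL)G$ integrates to zero by \eqref{liouville}, and $(v\cdot\nabla_x-\nabla_xE\cdot\nabla_v)G$ integrates to zero in $z$. This leaves \eqref{key}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{S3}

We first let the speed of the inserted particle tend to infinity. For $e\in\R^d\setminus\{0\}$ and $\lambda>0$, put
$$\Delta^\lambda(t,x,w,\omega)=\Delta_t\big((x,\lambda e+w),\omega\big),\qquad|w|<1.$$

\begin{lemma}\label{fast}
Let $J$ be an open interval and $W\subset\R^d$ an open set. Suppose that, for all large $\lambda$, $\Delta^\lambda=0$ when $(t,x)\in J\times W$. Then, as $\lambda\to\infty$, $\Delta^\lambda\to0$ weakly-$*$ in $L^\infty$ of the set where $(t,x)\in J\times(W+\R e)$.
\end{lemma}

\begin{proof}
The functions $\Delta^\lambda$ are bounded by $2\|f\|_\infty$. Let $\Delta^\infty$ be a weak-$*$ limit along a sequence $\lambda\to\infty$. Take $G=\psi(t)a(x)b(v-\lambda e)g(\omega)$ in \eqref{key}, with $\psi\in C_c^1(J)$, $a\in C_c^1(\R^d)$, $b\in C_c^1(B(0,1))$ and $g\in\TT$. All terms except the one containing $\lambda e\cdot\nabla_xG$ stay bounded. Dividing by $\lambda$, we find that the bounded function
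$$x\mapsto\int\Delta^\infty\,\psi\,b\,g\,\dd t\,\dd w\,\dd\mu$$
has zero distributional derivative in the direction $e$. It vanishes on $W$, hence on $W+\R e$. The products $\psi abg$ span a dense subspace of $L^1$, so $\Delta^\infty=0$ on the stated set.
\end{proof}

Next we show that the forces produced by distinct nearby particles are linearly independent.

\begin{lemma}\label{indep}
Let $y_0\in D$, and let $W\subset D$ be an open set which meets the sphere $\{x:|x-y_0|=R\}$. Then $y_0$ has a neighbourhood $V\subset D$ with the following property. If $y_1,\dots,y_m\in V$ are distinct, $b_1,\dots,b_m\in\R^d$, and $\sum_ib_i\cdot\nabla_2\Phi(\cdot,y_i)=0$ on $W$, then all $b_i$ vanish.
\end{lemma}

\begin{proof}
Choose a unit vector $e_0$ with $y_0+Re_0\in W$. Take $V$ so small that $y+se\in W$ for all $y\in V$, all unit vectors $e$ near $e_0$ and all $s$ near $R$. Suppose that there is a nontrivial relation, and discard the indices with $b_i=0$. Choose $e$ near $e_0$ such that the numbers $e\cdot y_i$ are distinct and all $e\cdot b_i$ are nonzero. Let $i$ maximize $e\cdot y_i$. For $k\ne i$ and $s$ close to $R$,
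$$|y_i+se-y_k|\ge s+e\cdot(y_i-y_k)>R.$$
So only the $i$-th term survives at $x=y_i+se$. As $\chi(x)>0$, we obtain
$$\big(b_i\cdot\nabla\chi(y_i)\big)\,u(s)-\chi(y_i)(b_i\cdot e)\,u'(s)=0.$$
This is a linear differential equation with nonzero leading coefficient, and $u(R)=0$. Hence $u$ vanishes near $R$, contrary to the definition of $R$.
\end{proof}

For an open set $W$, let $W'$ be the open set of points at distance exactly $R$ from some point of $W$.

\begin{lemma}\label{velocity}
Let $f\in L^\infty(\mu)$ and $k_g(x):=\mu(f\BB_xg)$.
\begin{itemize}
\item[{\rm(a)}] Let $\chi\equiv1$, and let $W$ be bounded and open. If $k_g=0$ on $W$ for all $g\in\TT$, then $f(\omega+\delta_{(x,v)})$ does not depend on $v$ for $x\in W'$.
\item[{\rm(b)}] Assume $({\bf A})$. If
\begin{equation}\label{lines}
\int_\R k_g(s,y+sp)\,\dd s=0\qquad\text{for all }g\in\TT\text{ and all }y,p\in\R^{d-1}\text{ with }|p|<1/\kappa,
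\end{equation}
then $f(\omega+\delta_{(x,v)})$ does not depend on $v$ for $x\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} We define a linear map $X$ on continuous functions on $\R^d$, and an open set $S\subset D$.

In case (a), $X$ is restriction to $W$, and $S=W'$.

In case (b), fix $n>2R$ and let $S=D\cap B(0,n/2-R)$. For a continuous function vanishing on $\Gamma$, let $X$ give the family of its integrals over the lines $s\mapsto(s,y+sp)$ with $|y|<n$ and $|p|<1/(2\kappa)$. These lines lie in $\Gamma$ for $|s|\ge2(\rho+\kappa n)$. We claim that $X$ is injective on functions supported in $B(0,n/2)$. Indeed, if such a function is in the kernel of $X$, then its integrals over all lines with $|p|<1/(2\kappa)$ vanish. Its Fourier transform therefore vanishes on the hyperplanes orthogonal to the vectors $(1,p)$. Their union has nonempty interior and the Fourier transform is entire, so the function is zero.

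In both cases $X$ only involves values in a bounded set. Moreover, every point of $S$ has a neighbourhood $V\subset S$ such that, for distinct $y_i\in V$,
\begin{equation}\label{free}
X\Big(\sum_ib_i\cdot\nabla_2\Phi(\cdot,y_i)\Big)=0\quad\Longrightarrow\quad b_i=0\text{ for all }i.
\end{equation}
In case (a) this is Lemma \ref{indep}. In case (b) we use the injectivity just proved and Lemma \ref{indep} with $W=D$. The lemma applies because $D$ is connected and has diameter greater than $2R$, so that it meets every sphere of radius $R$ centred in $D$.

\smallskip
\noindent{\bf Step 2.} Almost surely the positions are distinct. Label the particles by a measurable rule which depends only on the positions. Fix $g\in\TT$, and set
$$\xi_j=\mu\big(f\,(\beta v_jg-\nabla_{v_j}g)\,\big|\,\text{positions}\big),\qquad\Psi(x)=\sum_j\xi_j\cdot\nabla_2\Phi(x,x_j).$$
The sum is locally finite, so $\Psi$ is continuous. Let $q=\exp(-\sum_jh(x_j))$ with $0\le h\in C_c^1(\R^d)$. Then $\BB_x(qg)=q\BB_xg$, and so $k_{qg}(x)=\mu(q\Psi(x))$. These $q$ form a multiplicative class which generates the $\sigma$-field of the positions. Applying the hypothesis to countably many points or lines and using continuity, we get
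\begin{equation}\label{XPsi}
X\Psi=0\quad\text{almost surely}.
\end{equation}

Let $\mathcal V(\omega)$ be the span of $X(b\cdot\nabla_2\Phi(\cdot,x_k))$ over all $b\in\R^d$ and all particles $k$ of $\omega$. It has finite dimension. Let
$$\mathcal Y(\omega)=\big\{y\in S:\ X(b\cdot\nabla_2\Phi(\cdot,y))\in\mathcal V(\omega)\text{ for some }b\ne0\big\}.$$
Membership is a rank condition, so it is jointly measurable in $(y,\omega)$. By \eqref{free}, each neighbourhood $V$ contains at most $\dim\mathcal V(\omega)$ points of $\mathcal Y(\omega)$. Thus $\mathcal Y(\omega)$ is countable. By \eqref{gnz}, almost surely no particle satisfies $x_j\in\mathcal Y(\omega-\delta_{z_j})$. Together with \eqref{XPsi}, this gives
\begin{equation}\label{xi}
\xi_j=0\quad\text{for every $j$ with }x_j\in S,\quad\text{almost surely}.
\end{equation}

\smallskip
\noindent{\bf Step 3.} Apply \eqref{xi} to the countably many functions $g=\prod_{k\le m}\sum_la_k(x_l)b_k(v_l)$, where the $a_k$ are smooth cut-off functions of rational balls and the $b_k$ belong to a countable dense subset of $C_c^1(\R^d)$. For given positions, the $a_k$ can be chosen so that $g=\prod_{k\le m}b_k(v_k)$. For $j\le m$ with $x_j\in S$, \eqref{xi} then reads
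$$\int f\ \nabla(\gamma b_j)(v_j)\prod_{k\le m,\,k\ne j}b_k(v_k)\ \dd v_j\prod_{k\ne j}\gamma(v_k)\,\dd v_k=0.$$
Hence, for almost all positions, $f$ does not depend on $v_j$ whenever $x_j\in S$. By \eqref{gnz}, $f(\omega+\delta_{(x,v)})$ does not depend on $v$ for $x\in S$. This proves (a), and (b) follows on letting $n\to\infty$.
\end{proof}

Write $z^t=(x+tv,v)$ for free motion. Define the sets of incoming and outgoing states by
\begin{align*}
I&=\{(x,v):\ x\cdot v\le0\text{ and }x+sv\notin D\text{ for all }s\le0\},\\
O&=\{(x,v):\ x\cdot v\ge0\text{ and }x+sv\notin D\text{ for all }s\ge0\}.
\end{align*}
The preceding lemmas lead to the following proposition.

\begin{proposition}\label{rigid}
Assume $({\bf A})$, and let $\mu$ be a pure phase. If $f\in L^\infty(\mu)$ and $\Delta_t(z,\omega)=0$ for all $t\in\R$ and $z\in I\cup O$, then $f$ is constant.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: fast particles.} Fix $|p|<1/\kappa$ and $e=(1,p)$. For large $\lambda$, every $v=\lambda e+w$ with $|w|<1$ satisfies $v^1>\kappa|v^\perp|$. For such $v$ and $x\in\Gamma$, we have $(x,v)\in I$ if $x^1<0$, and $(x,v)\in O$ if $x^1>0$; the sign of $x\cdot v$ follows from $\kappa\ge1$. Thus $\Delta^\lambda=0$ for $x\in\Gamma$. Every line of direction $e$ meets the interior of $\Gamma$, so Lemma \ref{fast} yields
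\begin{equation}\label{weak}
\Delta^\lambda\to0\quad\text{weakly-$*$, with no restriction on }(t,x).
\end{equation}

Take $\psi\in C_c^1(\R)$, $a\in C_c^1(\R^{d-1})$, $g\in\TT$, and $b\in C_c^1(B(0,1))$ with integral one. We use in \eqref{key} the test function
$$G=\psi(t)\,\eta(x^1)\,a\Big(x^\perp-x^1\frac{v^\perp}{v^1}\Big)\,b(v-\lambda e)\,g(\omega),$$
where $\eta\in C_c^1(\R)$ equals $1$ on $[-L,L]$. On the support of the factor $b$, the ratio $v^\perp/v^1$ tends to $p$ uniformly. We can therefore choose $L$, independent of large $\lambda$, so that $x\in\Gamma$ whenever $|x^1|\ge L$ and the factors $a$ and $b$ are nonzero.

The factor $a$ is constant along free motion. Hence $v\cdot\nabla_xG$ contains the factor $\eta'(x^1)$ and vanishes unless $x\in\Gamma$, where $\Delta^\lambda=0$. So this term, the only one of order $\lambda$, contributes nothing. In the variables $(t,x,w,\omega)$, the function $(\partial_t-\nabla_xE\cdot\nabla_v+\LL+\BB_x)G$ converges in $L^1$ as $\lambda\to\infty$, by dominated convergence. By \eqref{weak}, the left-hand side of \eqref{key} tends to zero. Passing to the limit on the right, and removing $\eta$ by \eqref{outside}, we obtain
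$$\int\psi(t)\,a(x^\perp-x^1p)\,\mu(f_t\BB_xg)\,\dd x\,\dd t=0.$$
Since $\mu(f_t\BB_xg)$ is continuous in $(t,x)$, every $f_t$ satisfies \eqref{lines}.

\smallskip
\noindent{\bf Step 2: the interacting region.} By Lemma \ref{velocity}(b), $\Delta_t$ does not depend on $v$ for $x\in D$. There $\Delta^\lambda$ does not depend on $\lambda$, and \eqref{weak} gives
\begin{equation}\label{inD}
\Delta_t(z,\omega)=0\qquad\text{for }x\in D.
\end{equation}
Test functions supported in $\{x\in D\}$ now show that $\mu(f_t\BB_xg)=0$ for $x\in D$. In view of \eqref{outside}, equation \eqref{key} reduces to
\begin{equation}\label{reduced}
\int\Delta_t\,(\partial_t+v\cdot\nabla_x+\LL)G\,\dd t\,\dd z\,\dd\mu=0
\end{equation}
for every test function $G$.

The Gibbs property, applied to bounded subsets of $D^c$, shows that $\omega_{D^c}$ is a Poisson process independent of $\omega_D$. By \eqref{inD} and Lemma \ref{insert}, for almost every $t$,
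$$f_t(\omega)=\limsup_{n\to\infty}f_t\big(\omega_{D^c}+\omega_{D\setminus B(0,n)}\big)\quad\text{almost surely}.$$
For fixed $\omega_{D^c}$, the right-hand side is a tail function of $\omega_D$, and hence is almost surely constant. By Fubini's theorem, $f_t$ is a function of $\omega_{D^c}$. The same is then true of $\Delta_t(z,\cdot)$ for almost every $(t,z)$.

\smallskip
\noindent{\bf Step 3: the ideal region.} Let $0\le h\in C_c^1(\R^{2d})$, and put
$$h_t(z)=h(z^{-t}),\qquad g_t(\omega)=\exp\Big(-\sum_jh_t(z_j)\Big),\qquad\Theta(t,z)=\mu\big(\Delta_t(z,\cdot)\,g_t\big).$$
Since $(\partial_t+v\cdot\nabla_x)h_t=0$, we have $(\partial_t+\LL)g_t=-g_tZ_t$, where $Z_t=\sum_jF_j\cdot\nabla_vh_t(z_j)$. The variable $Z_t$ depends only on $\omega_D$, and $g_t(\omega)=g_t(\omega_D)g_t(\omega_{D^c})$. By the independence in Step 2,
$$\mu\big(\Delta_t(z,\cdot)\,g_tZ_t\big)=c(t)\,\Theta(t,z),\qquad c(t):=\frac{\mu\big(g_t(\omega_D)Z_t\big)}{\mu\big(g_t(\omega_D)\big)},$$
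and $c$ is continuous. Taking $G=a(t,z)g_t(\omega)$ with $a\in C_c^1$ in \eqref{reduced}, we get
$$(\partial_t+v\cdot\nabla_x)\Theta=-c(t)\Theta$$
in the sense of distributions. So, for almost every $z$, the function $t\mapsto\exp(\int_0^tc)\,\Theta(t,z^t)$ is almost everywhere constant.

Now $\Theta(t,z)=0$ for $z\in I\cup(D\times\R^d)$. Every free trajectory with $v\ne0$ spends an interval of time in this set: either it meets the open set $D$, or it lies in $I$ at all sufficiently negative times. Hence $\Theta=0$ almost everywhere.

Let $h$ run through a countable family which is dense among the nonnegative functions of $C_c(\R^{2d})$. For each $t$, the functions $h_t$ are dense as well, and a finite signed measure on $\Omega$ is determined by its Laplace functional. Thus $\Delta_t(z,\omega)=0$ for almost all $(t,z,\omega)$. By Lemma \ref{insert}, almost every $f_t$ is tail measurable, and hence constant. Therefore $f$ is constant.
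\end{proof}

We shall use the following theorem of Rokhlin and Sinai; see \cite[\S12]{Ro}. \emph{Let $T$ be an automorphism of a Lebesgue probability space, and let $\mathscr F$ be a sub-$\sigma$-field such that $T^{-n}\mathscr F$ increases to the full $\sigma$-field as $n\to\infty$. Then $\mathscr F$ contains the Pinsker $\sigma$-field of $T$.} All $\sigma$-fields are taken modulo null sets, and the entropy of $T$ may be infinite.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathscr F=\sigma(\omega_{I^c})$, and put $I_t=\{z:z^t\in I\}$ for $t\ge0$. The set $I$ is invariant under backward free motion, so the sets $I_t$ decrease. Their intersection lies in $\{v=0\}$, which almost surely contains no particle.

Consider a particle whose free trajectory avoids $D$ during some time interval. The free trajectory solves its equation of motion in the field of the other particles, and this field is locally Lipschitz. So the particle moves freely during the interval, and it exerts no force. It follows that a particle lies in $I_t$ at time $0$ if and only if it lies in $I$ at time $t$. Deleting all such particles leaves a regular solution on $[0,t]$, which leads from $\omega_{I_t^c}$ to $(T_t\omega)_{I^c}$. By forward and backward uniqueness in Lemma \ref{flow}, these two configurations determine each other. Therefore
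$$T_t^{-1}\mathscr F=\sigma(\omega_{I_t^c}),$$
and these $\sigma$-fields increase to the full $\sigma$-field.

Fix $\tau>0$, and let $\mathscr P$ be the Pinsker $\sigma$-field of $T_\tau$, which is also that of $T_{-\tau}$. The Rokhlin--Sinai theorem gives $\mathscr P\subset\sigma(\omega_{I^c})$. The same argument with time reversed gives $\mathscr P\subset\sigma(\omega_{O^c})$. Every $T_t$ commutes with $T_\tau$, and so preserves $\mathscr P$. If $f$ is bounded and $\mathscr P$-measurable, then every $f_t$ is thus a function of $\omega_{I^c}$ and also a function of $\omega_{O^c}$. By Lemma \ref{insert} and Proposition \ref{rigid}, $f$ is constant. Hence $\mathscr P$ is trivial.

In particular $T_1$ is mixing. This gives \eqref{mix}, since $\{f\circ T_s:0\le s\le1\}$ is compact in $L^2(\mu)$ for every $f\in L^2(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathscr A$ be the skew-adjoint generator of $f\mapsto f\circ T_t$ on $L^2(\mu)$, and let $Q$ be the conditional expectation given $\omega_{\Lambda^c}$. Expansion in the number of jumps shows that densities with respect to $\mu$ evolve by the semigroup $P_t^*$ generated by $-\mathscr A-\sigma(1-Q)$. This semigroup contracts $L^1(\mu)$ and $L^\infty(\mu)$. It is therefore enough to prove that $P_t^*h\to\mu(h)$ weakly in $L^2(\mu)$ for bounded $h$.

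Since $Q$ is an orthogonal projection,
$$\|P_t^*h\|_2^2+2\sigma\int_0^t\|(1-Q)P_s^*h\|_2^2\,\dd s=\|h\|_2^2.$$
Let $f$ be a weak limit of $P_{t_n}^*h$ with $t_n\to\infty$. Then $f$ is bounded, $\mu(f)=\mu(h)$, and $P^*_{t_n+s}h\to P_s^*f$ weakly for each $s\ge0$. Lower semicontinuity and Fatou's lemma give
$$\int_0^\infty\|(1-Q)P_s^*f\|_2^2\,\dd s\le\liminf_{n\to\infty}\int_{t_n}^\infty\|(1-Q)P_s^*h\|_2^2\,\dd s=0.$$
By Duhamel's formula, $P_t^*f=f_t=Qf_t$ for all $t\ge0$. Lemma \ref{insert} shows that $\Delta_t=0$ for $t>0$ and $x\in\Lambda$.

Suppose that $\Delta_t=0$ for $t>0$ and $x\in W$, where $W$ is nonempty, bounded and open. We show that the same holds for $W'$. Test functions supported in $\{t>0,\ x\in W\}$ in \eqref{key} give $\mu(f_t\BB_xg)=0$ for all $t>0$, $x\in W$ and $g\in\TT$. By Lemma \ref{velocity}(a), $\Delta_t$ does not depend on $v$ for $x\in W'$. Lemma \ref{fast}, with $J=(0,\infty)$, then shows that $\Delta_t=0$ for $x\in W'\cap(W+\R e)$. As $e$ runs through the nonzero rational vectors, these sets cover $W'$.

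Since $d\ge2$, every vector of length at most $2R$ is a sum of two vectors of length $R$. Thus $W''\supset W+B(0,2R)$. Starting from $W=\Lambda$ and iterating, we get $\Delta_t=0$ for almost all $t>0$, $z$ and $\omega$. By Lemma \ref{insert} and tail triviality, $f$ is constant, so $f=\mu(h)$. Every weak limit point of $P_t^*h$ is therefore $\mu(h)$.
\end{proof}

\section{Sufficient conditions for Assumption $({\bf B})$}\label{S4}

When $\chi\equiv1$ and $U$ is superstable, Ruelle \cite{Ru} proved that the correlation functions of a Gibbs state which is tempered in his sense satisfy $\rho_n\le C^n$ for all $n$. This gives $\mu(\e^{sN_\Lambda})\le\exp(C|\Lambda|(\e^s-1))$, and hence $({\bf B})$. We now treat a general $\chi$.

Partition $\R^d$ into congruent cubes $Q_k$ of side $\ell$. Write $l\sim k$ if $l\ne k$ and the distance between $Q_l$ and $Q_k$ is at most $R$, and let $m$ be the number of such $l$. Set
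$$A=\min_{|x|\le\ell\sqrt d}U(x),\qquad M=\max_{x\in\R^d}\,(-U(x))^+.$$
We say that a state has \emph{polynomial growth} if, almost surely, $N_{B(x,1)}$ is bounded by a polynomial in $|x|$. The proof of part (ii) below is a one-cube estimate of the kind used in \cite{KPR}.

\begin{proposition}\label{suff}
Assume $({\bf H})$, and let $\beta,\zeta>0$ be arbitrary.
\begin{itemize}
\item[{\rm(i)}] If $U\ge0$, every Gibbs state satisfies $({\bf B})$.
\item[{\rm(ii)}] If $A>2mM$ for some $\ell>0$, every Gibbs state of polynomial growth satisfies $({\bf B})$.
\end{itemize}
In both cases there is a pure phase satisfying $({\bf B})$.
\end{proposition}

\begin{proof}
(i) Iterating \eqref{gnz} bounds the $n$-th factorial moment of $N_\Lambda$ by $(\zeta|\Lambda|)^n$. Hence $\mu(\e^{sN_\Lambda})\le\exp(\zeta|\Lambda|(\e^s-1))$.

(ii) Let $S_k=\sum_{x_j\in Q_k}\chi(x_j)$, $a=\beta(A-mM)/2$ and $\vartheta=mM/(A-mM)<1$. Then
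$$\beta H_{Q_k}\ge\frac{\beta A}2(S_k^2-N_{Q_k})-\beta MS_k\sum_{l\sim k}S_l\ge aS_k^2-\frac{\beta A}2N_{Q_k}-\frac\vartheta m\sum_{l\sim k}aS_l^2.$$
The empty configuration shows that the normalizing constant of the conditional law in $Q_k$ is at least $\e^{-\zeta\ell^d}$. Therefore, for each $s\ge0$, there is a constant $C_s$ such that
\begin{equation}\label{cube}
\mu\big(\exp(aS_k^2+sN_{Q_k})\,\big|\,\omega_{Q_k^c}\big)\le\exp\Big(C_s+\frac\vartheta m\sum_{l\sim k}aS_l^2\Big).
\end{equation}

Let $\pi$ be the conditional Gibbs law in a large box made of cubes, with boundary condition $\eta$, and put $n_k=\log\pi(\exp(aS_k^2))$. These numbers are finite: $\beta$ times the energy in the box is at least $a\sum_kS_k^2-C(\eta)N$, where the sum and the particle number $N$ refer to the box. Estimate \eqref{cube} also holds for $\pi$. By H\"older's inequality,
$$n_k\le C_0+\vartheta\max_{l\sim k}n_l$$
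for cubes in the box, while $n_l=aS_l(\eta)^2$ outside it. Iterate this inequality and let the box increase to $\R^d$. If $\eta$ has polynomial growth, the boundary contribution tends to zero, so $\limsup n_k\le C_0/(1-\vartheta)$. Integrating bounded truncations of $\exp(aS_k^2)$ over $\eta$ gives
$$\sup_k\mu\big(\exp(aS_k^2)\big)\le\e^{C_0/(1-\vartheta)}.$$
Another use of \eqref{cube} and H\"older's inequality proves $({\bf B})$.

In both cases, the finite volume laws with empty boundary condition obey the same bounds, and so have a weak limit point. This limit satisfies $({\bf B})$. It also satisfies \eqref{gnz}, because $\e^{-\beta E}$ is continuous in the positions and uniformly integrable. It has polynomial growth by the Borel--Cantelli lemma, and hence so does almost every pure phase in its extremal decomposition \cite{Pr}. These pure phases satisfy $({\bf B})$ by (i) or (ii).
\end{proof}

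\end{document}
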